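\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\la{\lambda}
\def\pa{\partial}
\def\ep{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\noindent {\LARGE \textbf{Integrable hydrodynamic type systems in four and more dimensions}}
\vskip1cm \hfill
\begin{minipage}{13.5cm}
{\bf Abstract}

We classify the hydrodynamic type systems with $d\ge4$ independent and $n\ge3$ dependent variables that are integrable by hydrodynamic reductions and have an irreducible dispersion relation involving all the variables. Apart from linear systems there are exactly two families. Both are built from algebraic curves of arbitrary genus, and both possess pseudopotentials. This settles the conjecture of Ferapontov, Khusnutdinova and Klein that such systems are linearly degenerate. The conjecture is true for $d\ge5$. It is false for $d=4$, where the counterexamples are precisely the systems attached to curves in $\P^3$.
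\end{minipage}
\vskip1cm

\centerline{\Large\bf Introduction}
\medskip

The subject of this paper is the class of quasilinear systems
\begin{equation}\label{sys}
\sum_{\alpha=1}^d A^\alpha(u)\,u_{x^\alpha}=0,
\end{equation}
where $u=(u_1,\dots,u_n)$ and the $A^\alpha$ are $n\times n$ matrices. Ferapontov and Khusnutdinova \cite{fk1,fk3} call such a system integrable if it has the largest possible family of hydrodynamic reductions \cite{gt}. For $d=3$, $n=2$ they derived the integrability conditions and proved that these are equivalent to the existence of a pseudopotential \cite{fk2}. Odesskii \cite{od1} found the general solution of these conditions and constructed similar systems for every $n$. Later work on three-dimensional systems is described in \cite{os,od2}.

For $d\ge4$ the two-component systems were classified by Ferapontov, Khusnutdinova and Klein \cite{fkk}. All of them are travelling wave reductions of one linearly degenerate system with $d=6$. These authors conjectured that for $d\ge4$ and any $n$ an integrable system with an irreducible dispersion relation is linearly degenerate. Some other classes with a quadratic dispersion relation have been classified, see for example \cite{dfkn}. For dispersion relations of higher degree we know only of examples. Some come from commuting vector fields that depend rationally on a spectral parameter \cite{os,bp}. Sergyeyev \cite{ser} discovered four-dimensional examples of another kind, with contact Lax pairs. Closely related systems govern $GL(2)$-structures \cite{fkr,km}.

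Here we solve the classification problem for all $d\ge4$ and $n\ge3$. We assume that the dispersion relation is irreducible and involves all $d$ variables. No Lax representation is assumed. The result is that every integrable system belongs to one of three classes.

\begin{itemize}
\item Linear systems with constant coefficients.
\item Systems of type I. An algebraic curve and a rank 3 sheaf of constant vector fields on it are fixed. The unknown is a rank 2 subbundle of this sheaf. The equations say that each of its fibres is an integrable distribution.
\item Systems of type II, with $d=4$. The unknown is a curve in $\P^3$. In the basic case it is a smooth curve of degree $k$ and genus $g$ through $k+1-g$ fixed points. The equations are the compatibility conditions for the requirement that $d\Psi$ lie on this curve.
\end{itemize}
The classification includes singular curves and all degenerations. Systems of type I are linearly degenerate, and systems of type II never are. So the conjecture of \cite{fkk} holds if $d\ge5$ or $n\le3$, and fails for $d=4$ and each $n\ge4$. We also obtain the sharp bound $d\le n+4$ for nonlinear systems.

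The paper is organized as follows. Section 1 contains the definitions. In Section 2 we construct the two families, prove their integrability and state the classification theorem. In Section 3 we show that the dispersion hypersurface of a nonlinear integrable system is ruled, and derive the pseudopotential. In Section 4 we recover the algebro-geometric data and finish the proof. Section 5 deals with linear degeneracy.

\section{Hydrodynamic reductions and pseudopotentials}

All functions are holomorphic, and we work near a generic point of the domain $U$ of the variables $u$. Two systems are equivalent if they differ by a change of $u$, a linear change of $x$, and left multiplication by an invertible matrix function of $u$.

Let $V=\C^d$ be the space of independent variables, with basis $e_\alpha=\pa/\pa x^\alpha$, and let $W=V^*$. For $\la\in W$ put
$$A(\la)=\sum_\alpha\la_\alpha A^\alpha,\qquad P(\la)=\det A(\la).$$
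The dispersion hypersurface $Y=Y_u\subset\P(W)$ is given by $P=0$. We use the same letter for a covector and its class in $\P(W)$. The gradient of $P$ at $\mu$ is denoted by $P_\mu\in V$. We write $T=T_uU$, and $\pa_v$ is the derivative in $u$ along $v\in T$. Angle brackets denote linear span. Our assumptions are:

(A) $P$ is an irreducible polynomial for generic $u$;

(B) the vectors $P_\mu$, where $\mu\in Y_u$ and $u\in U$, span $V$.

\noindent Given (A), condition (B) says that no constant linear change of variables removes one of the $\la_\alpha$ from $P$. It excludes, for instance, three-dimensional systems with dummy variables.

\medskip
{\bf Lemma 1.} Let $A(\la)$ be an $n\times n$ matrix of linear forms whose determinant $P$ is nonzero and has no multiple factors.

(a) At a smooth point $\la\in Y$ the matrix $A(\la)$ has a null column $v(\la)$ and a null row $\kappa(\la)$, unique up to factors. As a function of $\nu$, the expression $\kappa(\la)A(\nu)v(\la)$ is a nonzero multiple of $\nu(P_\la)$.

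(b) If a line meets $Y$ in $n$ distinct points, then the corresponding null columns form a basis, and so do the null rows.

(c) A bilinear form $\beta(\la,v)$ such that $\beta(\la,v(\la))=0$ on $Y$ equals $\kappa A(\la)v$ for some row $\kappa$.

(d) If $P$ is irreducible, $n\ge2$ and $\kappa\ne0$, then the form $\kappa A(\la)v$ has rank at least 2.

{\bf Proof.} Part (a) is the formula for the derivative of a determinant. Part (b) is the independence of eigenvectors with distinct eigenvalues. For (c), fix $\nu\notin Y$ and subtract a form $\kappa A(\la)v$ so that $\beta(\nu,\cdot)=0$. For generic $\la$ the line $\langle\la,\nu\rangle$ meets $Y$ in $n$ distinct points. Then $\beta(\la,\cdot)$ vanishes on the basis given by (b). If (d) failed, then after row operations one row of $A$ would be a linear form times a constant row, and this form would divide $P$. $\square$

\medskip
An $N$-component hydrodynamic reduction consists of functions $u(r)$ and $\la^1(r),\dots,\la^N(r)\in W$ of $r=(r^1,\dots,r^N)$ such that
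\begin{equation}\label{red}
A(\la^i)\,\pa_iu=0,\qquad \pa_i\la^j\in\langle\la^i,\la^j\rangle\quad(i\ne j),
\end{equation}
where $\pa_i=\pa/\pa r^i$. The second condition is the compatibility of the diagonal equations $dr^i\wedge\la^i=0$ for functions $r^i(x)$. The first says that $u(r(x))$ then solves (\ref{sys}).

For $\la,\mu\in Y$ define a derivation $D_\la$ of functions of $(u,\mu)$ by
\begin{equation}\label{D}
D_\la u=v(\la),\qquad D_\la\mu=a(\la,\mu)\la,\qquad a(\la,\mu)=-\frac{\pa_{v(\la)}P(\mu)}{\la(P_\mu)}.
\end{equation}
This value of $a$ is the one that preserves the equation $P(\mu)=0$. Write $\pa_iu=w_iv(\la^i)$. The equality of mixed derivatives of $u$ requires
\begin{equation}\label{two}
D_\la v(\mu)-D_\mu v(\la)=b(\la,\mu)v(\mu)-b(\mu,\la)v(\la)
\end{equation}
for some function $b$. The existence of $b$ does not depend on the normalization of $v$. If the first component of each $\la^i$ is set to 1, then (\ref{red}) becomes the Gibbons--Tsarev system
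\begin{equation}\label{GT}
\pa_iu=w_iv(\la^i),\quad \pa_i\la^j=w_i\,a(\la^i,\la^j)(\la^i-\la^j),\quad \pa_iw_j=-b(\la^i,\la^j)w_iw_j .
\end{equation}

The system (\ref{sys}) is called {\it integrable} if (\ref{two}) holds and (\ref{GT}) is in involution for all $N$ \cite{fk3,os}. The reductions then depend on $(d-2)N$ functions of one variable, up to reparametrization. After division by the $w_i$, each compatibility condition is a meromorphic relation between $u$ and at most three of the $\la^i$. Hence integrability is equivalent to the existence of three-component reductions with $w_i\ne0$ through all points of a nonempty open set of data $(u,\la^1,\la^2,\la^3)$. Systems with constant coefficients are integrable, with $a=b=0$.

The system is {\it linearly degenerate} if $\pa_{v(\la)}P(\la)=0$ on $Y$. Equivalently, in its travelling wave reductions to $1+1$ dimensions each characteristic speed is constant along its own eigenvector. This is the definition used in \cite{fkk}.

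We shall meet two kinds of pseudopotentials. Let $z$ be a parameter, and let a prime denote $\pa/\pa z$. Define vectors $Z_1,Z_2,\sigma$ and an operator $\nabla$ from scalar to $V$-valued functions of $z$ in one of the following ways.

\smallskip
{\it Type I.} $Z_1(z),Z_2(z),Z_3(z)\in V$ are linearly independent, $\nabla g=gZ_3$, and $\sigma=0$.

{\it Type II.} $d=4$, $Z_1=e_3$, $Z_2=e_4$, $\sigma=e_2-ze_1$, and $\nabla g=ge_1+g'\sigma$.

\smallskip
\noindent Given functions $f_1(z,u)$ and $f_2(z,u)$, consider the equation
\begin{equation}\label{lax}
X_1f_2=X_2f_1,\qquad X_i=Z_i+\nabla f_i .
\end{equation}
Here $X_i$ differentiates in $x$ at fixed $z$, and the equation is imposed for all $z$. In type I it means $[X_1,X_2]=0$, which is the compatibility condition of $X_1\Psi=X_2\Psi=0$. In type II it is the compatibility condition of the contact Lax pair \cite{ser}
\begin{equation}\label{contact}
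\Psi_{x^3}+\Psi_{x^1}f_1(\Psi_{x^2}/\Psi_{x^1},u)=0,\qquad \Psi_{x^4}+\Psi_{x^1}f_2(\Psi_{x^2}/\Psi_{x^1},u)=0 .
\end{equation}
Indeed, the Poisson bracket of the two Hamiltonians is $\pm\Psi_{x^1}(X_1f_2-X_2f_1)$. Equations (\ref{contact}) say that $d\Psi$ lies on the curve in $\P(W)$ given by
\begin{equation}\label{xi}
\xi=dx^1+z\,dx^2-f_1\,dx^3-f_2\,dx^4 .
\end{equation}
The vectors $X_1,X_2$ span the annihilator of $\xi,\xi'$, and $(\alpha\xi+\beta\xi')(\nabla g)=\alpha g+\beta g'$.

\section{Construction of two families of integrable systems}

Let $K$ be a reduced irreducible projective curve, possibly singular. A sheaf $L$ on $K$ will be called {\it acyclic} if it is torsion free of rank one and $H^0(L)=H^1(L)=0$. On a smooth curve of genus $g$ this is a line bundle of degree $g-1$ outside the theta divisor. For each smooth point $p$ the space $H^0(L(p))$ is spanned by one section $c_p$, the Cauchy kernel of $L$.

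\medskip
{\it Data of type I} consist of a curve $K$, a rank 2 subbundle $E\subset V\otimes\O_K$, and an acyclic subsheaf $L\subset(V\otimes\O_K)/E$. We denote by $\F\subset V\otimes\O_K$ the preimage of $L$, and by $\theta:\F\to L$ the projection. Put $R=E^\perp\subset W\otimes\O_K$. We require that a generic point of $\bigcup_pR_p$ lie in $R_p$ for only one $p$.

\medskip
{\it Data of type II}, for $d=4$, consist of a curve $K$, an acyclic sheaf $L$, and a rational section $\xi$ of $W\otimes L$ that maps $K$ birationally onto a nonplanar curve in $\P(W)$. We impose two conditions.

(i) The tangent lines $\langle\xi,\xi'\rangle$ extend to a subbundle $R\subset W\otimes\O_K$.

(ii) For each local section $g$ of $L$, the linear form $\nabla g:\alpha\xi+\beta\xi'\mapsto\alpha g+\beta g'$ is a regular section of $R^*$.

\noindent The form $\nabla g$ does not depend on the local parameter or on the trivialization of $L$. Put $E=R^\perp$. A generic point of $\bigcup_p R_p$ again lies in only one $R_p$. Indeed, the tangent plane of this surface along $R_p$ is the osculating plane at $p$, which determines $p$ generically.

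\medskip
In both cases put $n=\deg E^*$. The sheaves $E^*\otimes L$ and $\det E^*\otimes L$ are quotients of sums of copies of $L$, so their first cohomology vanishes. By the Riemann--Roch theorem,
\begin{equation}\label{RR}
\dim H^0(E^*\otimes L)=\dim H^0(\det E^*\otimes L)=n .
\end{equation}
For $\la\in W$ consider the map
\begin{equation}\label{symb}
\la|_E\wedge\ :\ H^0(E^*\otimes L)\to H^0(\det E^*\otimes L).
\end{equation}
If $\la|_E$ has no zeros, it is invertible, by the exact sequence $0\to L\to E^*\otimes L\to\det E^*\otimes L\to0$. If $\la\in R_p$ and $p$ is smooth, it annihilates $c_p\la|_E$. The hypersurface $Y=\bigcup_p\P(R_p)$ is irreducible of degree $n$. So the determinant of (\ref{symb}) is the irreducible equation of $Y$. This is a Sylvester type formula for the resultant, cf.\ \cite{es}.

We now deform the data. In type II the deformation is a version of the variation of branch points used in Whitham theory \cite{kr}. Choose generic points $p_1,\dots,p_N\in K$, small disjoint coordinate discs $|t|<1$ around them, and trivializations of $L$ on these discs. Define a holomorphic $W$-valued function $g_i$ on the $i$th disc. In type I it is any function whose restriction to $\F$ is $\theta$. In type II it is $\xi$. For small $r$ put
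$$(S_rh)(t)=\Big(1-\frac rt\Big)h(t-r)\ \ \mbox{in type I},\qquad (S_rh)(t)=h\big(\sqrt{t^2-2r}\big)\ \ \mbox{in type II}.$$
Let $K^\circ$ be the complement of the discs $|t|\le1/2$. Given small $r=(r^1,\dots,r^N)$, attach new discs to $K^\circ$, with coordinates $t-r^i$ in type I and $\sqrt{t^2-2r^i}$ in type II. Identify a function $h$ on the $i$th new disc with the section $S_{r^i}h$ of $L$ on the annulus. This gives a flat family of curves $K_r$ with sheaves $L_r$. In type I we have $K_r=K$.

By Grauert's theorems \cite{gr}, the sheaves $L_r$ are acyclic for small $r$ and the direct images of the family vanish. So there are a unique holomorphic section $\eta$ of $W\otimes L$ on $K^\circ$ and unique holomorphic functions $h_i$ on the new discs such that
\begin{equation}\label{RH}
g_i+\eta=S_{r^i}h_i,\qquad i=1,\dots,N .
\end{equation}
They depend holomorphically on $r$, and $\eta=0$ at $r=0$.

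In type I, $\theta_r=\theta+\eta|_\F$ extends by (\ref{RH}) to a homomorphism $\F\to L_r$. For small $r$ it is surjective and its kernel $E_r$ is a subbundle of $V\otimes\O_K$. We get data of type I with the same $\F$.

In type II, $\xi_r=\xi+\eta$ extends to a rational section of $W\otimes L_r$. On the new discs it is an immersion, so (i) and (ii) hold there. By the Leibniz rule, (ii) also holds for holomorphic sections depending on parameters. Hence on $K^\circ$ the map
$$\nu=\alpha\xi+\beta\xi'\ \longmapsto\ \alpha\xi_r+\beta\xi_r'=\nu+\nu(\nabla\eta)$$
is a small regular perturbation of the inclusion of $R$. This proves (i) and (ii) on $K^\circ$, so we get data of type II.

For a tangent vector $v$ to the space of parameters put $\tau(v)=-\pa_v\eta|_{E_r}$. Near a generic point of $K^\circ$ the data can be written in the notation of Section 1, with $E_r=\langle X_1,X_2\rangle$. In type I we take a frame $Z_1,Z_2,Z_3$ of $\F$ and trivialize $L_r$ by $\theta_r(Z_3)$. In type II we normalize $\xi_r$ as in (\ref{xi}). In both cases
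\begin{equation}\label{tau}
\tau(v)(X_i)=\pa_vf_i .
\end{equation}

{\bf Proposition 1.} Put $\la^i=h_i(0)$ in type I and $\la^i=h_i'(0)$ in type II. Let $c_i$ be the Cauchy kernel of $L_r$ with residue 1 at the centre of the $i$th new disc. Then
\begin{equation}\label{darb}
\tau(\pa_i)=c_i\la^i|_{E_r}\in H^0(E_r^*\otimes L_r),\qquad \pa_i\la^j\in\langle\la^i\rangle\quad(i\ne j).
\end{equation}

{\bf Proof.} We have $\pa_rS_rh=-S_r(h'+h/t)$ in type I and $\pa_rS_rh=-S_r(h'/t)$ in type II. Differentiate (\ref{RH}) in $r^i$. We find that $\pa_i\eta$ extends to a meromorphic section of $W\otimes L_r$. Its only pole is a simple pole at the $i$th centre, with residue $-\la^i$. Therefore $\pa_i\eta=-c_i\la^i$. On the $j$th disc this reads $\pa_ih_j=-c_i\la^i$, which gives the second formula. Finally, $\la^i$ annihilates $E_r$ at the $i$th centre, so $c_i\la^i|_{E_r}$ is regular. $\square$

\medskip
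By the choice of $p_i$, of $g_i$ and of the trivialization, $\la^i(0)$ can be made any generic point of $Y$. Take $N=n$, and let these points be the intersection of $Y$ with a generic line. Put $u=(r^1,\dots,r^n)$. By Lemma 1(b), the map $\tau:T\to H^0(E_u^*\otimes L_u)$ is an isomorphism for small $u$. The {\it system attached to the data} is
\begin{equation}\label{main}
\sum_{\alpha=1}^d dx^\alpha|_{E_u}\wedge\tau(u_{x^\alpha})=0\quad\mbox{in}\quad H^0(\det E_u^*\otimes L_u).
\end{equation}
By (\ref{RR}) it consists of $n$ equations for $n$ unknowns. Its matrix $A(\la)$ is (\ref{symb}), so (A) holds. By (\ref{tau}) it is equivalent to (\ref{lax}). Lemma 5 below shows that, up to equivalence, it does not depend on the choices made.

\medskip
{\bf Proposition 2.} The system (\ref{main}) is integrable.

{\bf Proof.} Add three more discs, and let $r\in\C^{n+3}$ vary near $(u,0,0,0)$. By (\ref{RR}) and (\ref{darb}), the map $\tau$ has constant rank $n$. So the differentials in $r$ of all the functions $f_i(z,r)$ span a space of constant dimension $n$. Hence $f_i(z,r)=f_i(z,u(r))$ for a retraction $r\mapsto u(r)$ onto $U$.

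By (\ref{tau}) and (\ref{darb}), $\la^k(X_1)\pa_kf_2=\la^k(X_2)\pa_kf_1$, that is, $A(\la^k)\pa_ku=0$. Also $\pa_ku\ne0$. Thus (\ref{red}) holds. Varying only the last three parameters, we get a three-component reduction. Its initial data range over an open set. $\square$

\medskip
{\bf Remark 1.} The domain $U$ has a direct description. In type I it is a neighbourhood of $E$ in the Quot scheme of subsheaves of $\F$. In type II, suppose that $K\subset\P^3$ is a smooth curve of degree $k$ and genus $g$. Then (ii) means that $L=\O_K(1)(-S)$ with $S$ effective, necessarily of degree $k+1-g$. Here $n=2k+2g-2$, and $U$ is a neighbourhood of $K$ in the Hilbert scheme of curves containing $S$. Indeed, in both cases $U$ maps to the scheme in question. The Zariski tangent space of that scheme is $H^0(E^*\otimes L)$, and the differential of the map is $\pm\tau$. Any nonplanar $K$ with $H^1(\O_K(1))=0$ and a generic $S$ will do, so all genera occur.

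\medskip
{\bf Example 1.} Let $k,m\ge1$ and
$$Z_1=\sum_{j=0}^kz^j\pa_{t_j},\qquad Z_2=\sum_{j=0}^mz^j\pa_{y_j},\qquad Z_3=\pa_{x_0}+z\pa_{x_1}.$$
Let $f_1,f_2$ be polynomials of degrees $k-1$ and $m-1$ with unknown coefficients. Then (\ref{lax}) is a system of type I with $K=\P^1$, $\F=\O(-k)\oplus\O(-m)\oplus\O(-1)$ and $L=\O(-1)$. Here $n=k+m$ and $d=n+4$. The polynomial $P$ is the resultant of $\la(X_1)$ and $\la(X_2)$, and (A), (B) hold. For $k=m=1$ this is the six-dimensional system of \cite{fk3,fkk}.

\medskip
{\bf Example 2.} Let $K=\P^1$ and $\xi=(1,z,z^2,z^k)$ with $k\ge3$. Let $L$ be the sheaf of functions vanishing at $\infty$. Near $t=1/z=0$ the bundle $R$ has the frame $t^k\xi$, $t^{3-k}\pa_t(t^k\xi)$. So (ii) holds, and we get a system of type II with $n=k+1$. For $k=3$ the curves of the family are the twisted cubics
$$\xi=ds+z\,dx+(z^2+u_1z+u_2)\,dy+(z^3+2u_1z^2+u_3z+u_4)\,dt,$$
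which share a subscheme of length 4 at $z=\infty$. The system reads
\begin{align*}
u_{3s}&=2u_{2s}+u_{1x}+2u_1u_{1s},\\
u_{4s}&=2u_{3x}-3u_{2x}-2u_{1y}-2u_1u_{1x}+2(u_1u_2)_s,\\
u_{1t}&=u_{3y}-2u_{4x}-u_1u_{3x}+4u_1u_{2x}+u_3u_{1x}-u_2u_{3s}+u_4u_{1s},\\
u_{2t}&=u_{4y}-u_1u_{4x}+u_3u_{2x}-u_2u_{4s}+u_4u_{2s}.
\end{align*}
This system and its Lax pair are due to Sergyeyev \cite{ser}.

\medskip
Our main result is that there are no other nonlinear integrable systems.

\medskip
{\bf Theorem.} {\it Let $d\ge4$ and $n\ge3$, and let the system (\ref{sys}) satisfy (A) and (B). It is integrable if and only if, near a generic point, it is equivalent to a system with constant coefficients or to the system (\ref{main}) attached to data of type I or II.}

\medskip
Sufficiency is Proposition 2. In Sections 3 and 4 we prove necessity, so (\ref{sys}) is there an integrable system satisfying the hypotheses of the Theorem.

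\section{The dispersion hypersurface of an integrable system}

Let $\Pi\subset\P(W)$ be a fixed line meeting $Y_u$ in distinct points $\la^1,\dots,\la^n$. Then the $v_j=v(\la^j)$ are vector fields on $U$. Since $\la^j$ stays on $\Pi$ and on $Y_u$, its derivative along $v_i$ is $a(\la^i,\la^j)\la^i$ modulo $\la^j$. So (\ref{two}) gives
\begin{equation}\label{haan}
[v_i,v_j]\in\langle v_i,v_j\rangle .
\end{equation}
This is the diagonalizability condition of \cite{fk4}. We shall apply it near lines on which two of the points $\la^j$ collide.

\medskip
{\bf Lemma 2.} Let $\la,\mu\in Y_u$ with $\mu(P_\la)\ne0$, and put $v=v(\la)$.

(a) If the line $\langle\la,\mu\rangle$ meets $Y_u$ at $\mu$ with multiplicity exactly 2, then $\pa_vP(\mu)=0$.

(b) Let $\gamma(z,u)\in V$ be a function such that $\langle\gamma,\gamma'\rangle^\perp\subset Y_u$ for all $z,u$. Suppose that at $z=q$ we have $\mu(\gamma)=\mu(\gamma')=\mu(\gamma'')=0$, $\mu(\gamma''')\ne0$ and $\la(\gamma)\ne0$. Then at $z=q$
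\begin{equation}\label{cusp}
\la(\gamma)\,\mu(\pa_v\gamma')=\la(\gamma')\,\mu(\pa_v\gamma).
\end{equation}

{\bf Proof.} Let $(u,\Pi)$ vary near the given point and the line $\langle\la,\mu\rangle$. The point $\la^1\in\Pi\cap Y_u$ close to $\la$ is simple. So $v_1$ is holomorphic and nonzero on the whole neighbourhood, and we can choose coordinates in which $v_1=\pa/\pa s$. Where all the $\la^j$ are distinct, the directions of $v_2,\dots,v_n$ modulo $v_1$ are distinct by Lemma 1(b). By (\ref{haan}) they are locally independent of $s$. Hence no loop in a complex integral curve of $v_1$ can permute the points $\la^j$.

Suppose (a) fails. On the integral curve through the given point, $P(\mu+t\la)=\alpha t^2+\beta s+\dots$ with $\alpha\beta\ne0$. So the discriminant of the two small roots has a simple zero. This persists on nearby integral curves. Choose one on which the $n$ points are generically distinct. A small loop around the zero exchanges two of them, which is a contradiction.

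For (b) put $h=\mu(\gamma)/\la(\gamma)$. Each critical point $z$ of $h$ gives a point $\mu-h(z)\la$ of $\Pi\cap Y_u$. If (\ref{cusp}) fails, then $h'=\alpha(z-q)^2+\beta s+\dots$ with $\alpha\beta\ne0$. The two critical points near $q$ are exchanged by a loop, as before. Their critical values are distinct, because $h$ has local degree 3. We get the same contradiction. $\square$

\medskip
{\bf Proposition 3.} If $Y_u$ does not depend on $u$, then the system is equivalent to one with constant coefficients.

{\bf Proof.} Take a generic line $\langle\nu^1,\nu^2\rangle$. By (\ref{haan}) we may assume that $A(\nu^1)=1$ and $A(\nu^2)={\rm diag}(\ep_1,\dots,\ep_n)$, with distinct constants $\ep_i$. Then $P$ does not depend on $u$. Let $B=A(\nu)$ with $\nu$ generic. Its off-diagonal entries are nonzero. Otherwise $\kappa(\mu)Bv(\la)$ would vanish for generic $\la,\mu\in Y$, and $B$ would be zero.

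The $i$th eigenvalue of $A(\nu^2)+tB$ and the components of its eigenvector $v$ are
$$\ep_i+tB_{ii}+t^2\sum_{j\ne i}\frac{B_{ij}B_{ji}}{\ep_i-\ep_j}+\dots,\qquad v^i=1,\qquad v^j=\frac{tB_{ji}}{\ep_i-\ep_j}+\dots$$
The eigenvalue is constant, so $B_{ii}$ is constant. Since $a=0$, equation (\ref{two}) gives $\pa_{u_k}v\in\langle v,\pa_{u_k}\rangle$ for every $k$. For distinct $i,j,k$ it follows that
$$\pa_{u_k}B_{ji}=0,\qquad \pa_{u_i}\log B_{ji}=\pa_{u_i}\log B_{ki}.$$
Differentiating the coefficient of $t^2$ in $u_j$, we get $\pa_{u_j}(B_{ij}B_{ji})=0$. By symmetry $B_{ij}B_{ji}$ is constant.

Since $n\ge3$, the displayed relations show that $\pa_{u_i}\log B_{ji}$ is a function of $u_i$ alone and does not depend on $j$. A change $u_i\to\varphi_i(u_i)$ makes all these functions zero. Then $B$ is constant. For any other $\tilde B=A(\tilde\nu)$, the diagonal entries and the products $(B+t\tilde B)_{ij}(B+t\tilde B)_{ji}$ are constant for all $t$. So $\tilde B$ is constant too. $\square$

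\medskip
From now on $Y_u$ depends on $u$. Then for generic $\mu\in Y$ the covector $\phi_\mu(v)=\pa_vP(\mu)$ is nonzero.

\medskip
{\bf Proposition 4.} Let $\mu\in Y$ be generic, and let $H$ be the tangent hyperplane at $\mu$. Exactly one component of $Y\cap H$ is a cone with vertex $\mu$, and it is a linear space $\P(R)$ with $R\subset W$ of codimension 2. The other components are reduced, and $\phi_\mu(v(\la))=0$ on them.

{\bf Proof.} A generic plane section of $Y$ is a reduced irreducible curve. It has finitely many singular points, flexes and bitangents. So a generic line in $H$ through $\mu$ meets $Y$ doubly at $\mu$ and simply elsewhere.

Take a component of $Y\cap H$ that is not a cone with vertex $\mu$. Its generic point $\la$ lies on such a line. Hence the component is reduced, and $\phi_\mu(v(\la))=0$ by Lemma 2(a). If all components were of this kind, Lemma 1(b) applied to a generic line in $H$ would give $\phi_\mu=0$. So some component is a cone with vertex $\mu$.

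Suppose that the reduced union of these cones has degree at least 2. Then the section of $Y$ by a generic $\P^3$ is an irreducible surface of degree $n$ with two lines through its generic point. By the classical theorem on doubly ruled surfaces, $n\le2$. This is excluded. $\square$

\medskip
Thus a generic point of $Y$ lies on exactly one ruling $R$. The planes $E=R^\perp$ form an irreducible algebraic curve $K_0$ in the Grassmannian $Gr(2,V)$. Near a generic point we choose a parameter $z$ and a frame $X_1(z,u),X_2(z,u)$ of $E$. For generic $\mu\in R_z$ the vector $P_\mu$ is proportional to $\mu(X_2')X_1-\mu(X_1')X_2$. Differentiating $\mu(X_i)=0$ and $P(\mu)=0$ in $u$, we find that up to a nonzero factor
\begin{equation}\label{phi}
\phi_\mu(v)=\mu(X_2')\,\mu(\pa_vX_1)-\mu(X_1')\,\mu(\pa_vX_2).
\end{equation}

We shall prove that the null row is constant along the rulings. Let us first record what this implies. If a row $\kappa(z,u)\ne0$ annihilates $A(\la)$ for all $\la\in R_z$, then
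\begin{equation}\label{row}
\kappa A(\la)v=\la(X_1)\tau_2(v)-\la(X_2)\tau_1(v)
\end{equation}
for some $\tau_1,\tau_2\in T^*$. They are independent by Lemma 1(d). The rows $\kappa(z,u)$ span $\C^n$, so the equations given by the forms (\ref{row}) for all $z$ are equivalent to (\ref{sys}). Moreover, for $\la\in Y$,
\begin{equation}\label{c}
\tau_i(v(\la))=c_\la(z)\,\la(X_i(z)),\qquad i=1,2,
\end{equation}
with some function $c_\la$. For generic $\la\in R_p$ this function has a simple pole at $z=p$. Indeed, $\la|_E$ has a simple zero there, while $\tau_1,\tau_2$ do not both vanish on $v(\la)$, by Lemma 1(a).

\medskip
{\bf Proposition 5.} The system is equivalent to (\ref{lax}), of type I or II. The rulings of $Y$ are $\langle X_1,X_2\rangle^\perp$, and (\ref{row}) holds with $\tau_i(v)=\pa_vf_i$. In type I the space $\langle Z_1,Z_2,Z_3\rangle$ varies with $z$. In type II the curve (\ref{xi}) is nonplanar.

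{\bf Proof.} The map $E\to V/E$, $X\mapsto X'$, has rank 2 or 1. If the rank is 1, let $\gamma$ span its kernel. The direction of $\gamma$ varies with $z$, because $Y$ is not a hyperplane. So $E=\langle\gamma,\gamma'\rangle$ and $\gamma''\notin E$, and $P_\mu$ is proportional to $\gamma$ along the whole ruling. There are three cases.

\smallskip
{\it Case 1: the rank is 2.} The tangent hyperplane varies along $R_z$. Hence, in the notation of Proposition 4, $P|_H$ has no multiple factors. Take $X\in E$ not proportional to $P_\mu$. The nonzero bilinear form $\la(X)\phi_\mu(v)$ on $H\times T$ vanishes for $v=v(\la)$ on every component of $Y\cap H$. By Lemma 1(c) it equals $\kappa A(\la)v$ on $H$. This row $\kappa$ annihilates $A(\la)$ for all $\la\in R_z$. So it is independent of $\mu\in R_z$ up to a factor, and (\ref{row}) holds.

Restricting (\ref{row}) to $H$, we see that (\ref{phi}) equals
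$$s(\mu)\big(\mu(X_2')\tau_1(v)-\mu(X_1')\tau_2(v)\big)$$
for some function $s$ on $R_z$. Both $s(\mu)\mu(X_1')$ and $s(\mu)\mu(X_2')$ are quadratic forms, and $\mu(X_1'),\mu(X_2')$ are independent linear forms. Therefore $s$ is linear, that is, $s$ is a nonzero element of $V/E$. Comparison with (\ref{phi}) gives $\pa_vX_i=\tau_i(v)s+\omega_0(v)X_i'$ modulo $E$ for some $\omega_0\in T^*$. With $\omega=dz+\omega_0$ we have
\begin{equation}\label{dX}
dX_i=\tau_i\,s+\omega\,X_i'\pmod E .
\end{equation}

Take a three-component reduction through generic data, and define $z(r)$ by $\la^3\in R_{z}$. Differentiate $\la^3(X_i)=0$ in $r^j$, $j=1,2$. By (\ref{red}), (\ref{c}) and (\ref{dX}), the pair $\omega(\pa_j)\la^3(X_i')$, $i=1,2$, is proportional to the pair $\la^j(X_i)$. For generic data this forces $\omega(\pa_j)=0$. So $(z,u)$, as a function of $r^1,r^2$, is an integral surface of $\omega$. Hence $d\omega$, restricted to $\ker\omega\cong T$, vanishes on $v(\la^1)\wedge v(\la^2)$. These bivectors span $\Lambda^2T$, so $\omega\wedge d\omega=0$.

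Take a first integral of $\omega$ as the new parameter $z$. Then $d_uX_i=\tau_is$ modulo $E$. Put $F=E+\langle s\rangle$. Applying $d_u$ again, we get $\tau_i\wedge d_us=0$ modulo $F$ for $i=1,2$. Hence $d_us=0$ modulo $F$, and $F$ depends on $z$ only. It does vary with $z$, since the rank is 2. Choose a frame $Z_1,Z_2,Z_3$ of $F$ with $Z_3\notin E$, and take $X_i=Z_i+f_iZ_3$ and $s=Z_3$. Then $\tau_i=d_uf_i$, and we obtain (\ref{lax}) of type I.

\smallskip
{\it Case 2: the rank is 1, and $\gamma,\gamma',\gamma'',\gamma'''$ are independent.} Put $X_1=\gamma$, $X_2=\gamma'$ and $F=\langle\gamma,\gamma',\gamma''\rangle$. By Lemma 2(b), identity (\ref{cusp}) holds for generic $\la\in Y$ and generic $\mu\in F^\perp$, hence for all $\mu\in F^\perp$. By Lemma 1(c),
\begin{equation}\label{kmu}
\la(\gamma)\,\mu(\pa_v\gamma')-\la(\gamma')\,\mu(\pa_v\gamma)=\kappa_\mu A(\la)v
\end{equation}
for all $\la$ and $v$. The rows $\kappa_\mu$ annihilate $A(\la)$ for $\la\in R_z$. So they are proportional to each other: $\kappa_\mu=\mu(s)\kappa$ for a vector $s\in V$. If all of them vanish we take $s=0$ and $\kappa=0$. With $\tau_i$ defined by (\ref{row}), we get
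$$\pa_v\gamma=\tau_1(v)s+\chi(v)\gamma''\pmod E,\qquad \pa_v\gamma'=\tau_2(v)s\pmod F$$
for some $\chi\in T^*$. Differentiating the first relation in $z$ gives
\begin{equation}\label{s}
(\tau_1'-\tau_2)\,s+\tau_1\,s'+\chi\,\gamma'''=0\pmod F .
\end{equation}
If $s=0$ identically, then $\chi=0$ and all $\phi_\mu$ vanish, which is excluded. So $\kappa\ne0$ and $s\notin F$.

By (\ref{c}), the covectors $\tau_1$ and $\tau_1'-\tau_2$ take the values $c_\la\la(\gamma)$ and $c_\la'\la(\gamma)$ on $v(\la)$. The ratio $c_\la'/c_\la$ has a pole that moves with $\la$. So these two covectors are independent. Now (\ref{s}) shows that $s$ and $s'$ lie in $F_4=F+\langle\gamma'''\rangle$. Thus $F_4=F+\langle s\rangle$ does not depend on $z$, and it is the span of the curve $\gamma$. Since $\pa_v\gamma\in F_4$, it does not depend on $u$ either. By (B), $V=F_4$ and $d=4$.

Let $\xi$ span $F^\perp$. It is the curve dual to $\gamma$, so it is nonplanar and $R_z=\langle\xi,\xi'\rangle$. The form (\ref{kmu}) with $\mu=\xi$ is $\la(X_1)\xi(\pa_vX_2)-\la(X_2)\xi(\pa_vX_1)$. Under a change of the frame of $E$, or a change of $z$ depending on $u$, it is only multiplied by a scalar. Normalize $\xi$ as in (\ref{xi}) and take $X_i=Z_i+\nabla f_i$. Then $\xi(\pa_vX_i)=\pa_vf_i$, and we obtain (\ref{lax}) of type II.

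\smallskip
{\it Case 3: the rank is 1, and $\gamma$ spans a three-dimensional space $F=F(u)$.} We show that this case does not occur. Here $Y$ is a cone over the dual of the plane curve $\gamma$. Since $n\ge3$, the degree $k$ of $\gamma$ is at least 3. For $\nu\in F^\perp$ and $v\in T$ define $\beta_v\in F^*$ by $\beta_v(X)=\nu(\pa_vX)$, where $X$ is a section of $F$.

Let $\la\in Y$ be generic and $v=v(\la)$. The line $\la=0$ in $\P(F)$ is a generic tangent of $\gamma$. It meets the curve in $k-2$ further distinct generic points $\gamma(q)$. By Proposition 4, $\mu(\pa_v\gamma(q))=0$ for generic $\mu\in R_q$, hence for all $\mu\in R_q$. Taking $\mu=\nu$, we see that $\beta_v$ vanishes at these $k-2$ points.

If $k=3$, we need one more point. An irreducible cubic has a smooth flex $\gamma(q)$. Lemma 2(b) applies there to generic $\mu\in R_q$. By linearity (\ref{cusp}) holds for $\mu=\nu$. So $\beta_v$ also vanishes where the line $\la=0$ meets the flex tangent. This point does not lie on the cubic.

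For every $k$ we have found two points of the line $\la=0$ at which $\beta_{v(\la)}$ vanishes. So $\beta_{v(\la)}$ is proportional to $\la|_F$. For generic $X\in F$, the covector $v\mapsto\beta_v(X)$ therefore annihilates $v(\la)$ whenever $\la(X)=0$. By Lemma 1(b) it is zero. Hence $F$ does not depend on $u$, contrary to (B). $\square$

\section{Reconstruction of the algebro-geometric data}

We now work with the system (\ref{lax}). Let $\la\in R_p$ and $\mu\in R_q$ be close to one generic point of $Y$, so that $z,p,q$ lie in one small disc. Normalize $v(\la)$ by the condition that $c_\la(z)-1/(z-p)$ be holomorphic. Then (\ref{c}) reads
\begin{equation}\label{df}
\pa_{v(\la)}f_i=c_\la\,\la(X_i).
\end{equation}
The next lemma gives an equation for the kernel $c_\la$. An equation of a similar kind appears in the three-dimensional theory \cite{od2}.

\medskip
{\bf Lemma 3.} We have
\begin{equation}\label{a}
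a(\la,\mu)=-\mu(\nabla c_\la)(q),\qquad D_\la q=-c_\la(q)\,\la(\sigma(q)),
\end{equation}
\begin{equation}\label{Dc}
D_\la c_\mu(z)=c_\la(z)\big[\la(\nabla c_\mu)(z)-\la(\nabla c_\mu)(p)\big]+b(\la,\mu)\,c_\mu(z).
\end{equation}

{\bf Proof.} In type II we have $X_i'=f_i''\sigma$, and in type I we have $\sigma=0$. So in both types, applying $\nabla$ to (\ref{df}) gives
$$\pa_{v(\la)}X_i=\la(X_i)\nabla c_\la+c_\la\,\la(\sigma)X_i'.$$
Apply $D_\la$ to $\mu(X_i(q))=0$. At $z=q$ we get
$$\big(a(\la,\mu)+\mu(\nabla c_\la)\big)\la(X_i)+\big(D_\la q+c_\la\la(\sigma)\big)\mu(X_i')=0 .$$
The pairs $\la(X_i)$ and $\mu(X_i')$ are generically independent, which proves (\ref{a}). Next, at fixed $z$,
$$D_\la\big(c_\mu\mu(X_i)\big)=(D_\la c_\mu)\mu(X_i)+c_\mu\big(a(\la,\mu)+\mu(\nabla c_\la)\big)\la(X_i)+c_\la c_\mu\la(\sigma)\mu(X_i').$$
The last term is symmetric in $\la,\mu$. Evaluate $d_uf_i$ on both sides of (\ref{two}) and compare the coefficients of $\mu(X_i)$. This gives (\ref{Dc}). $\square$

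\medskip
{\bf Lemma 4.} The function $c_\la$ is the same for all $\la\in R_p$.

{\bf Proof.} We introduce affine coordinates $l$ and $m$ for $\la$ and $\mu$ on their rulings, and write $c_\mu=c(z;q,m)$. Put $p=q+\ep$ and expand (\ref{Dc}) in $\ep$. Below, $c^m$ stands for $c(z;q,m)$ and $c^l$ for $c(z;q,l)$. Both have residue 1 at $z=q$.

In type I, normalize $\la(Z_3(p))=\mu(Z_3(q))=1$. Let $l,m$ be the values of $\la,\mu$ on a fixed complement of $\langle Z_1,Z_2,Z_3\rangle$. By (\ref{a}), $D_\la q=0$ and $D_\la m=(l-m)/\ep+O(1)$. Also $\la(\nabla c_\mu)(p)=1/\ep+O(1)$. The coefficient of $\ep^{-1}$ in (\ref{Dc}) is
$$(l-m)\cdot\pa_mc^m=-c^l+\beta c^m,$$
with $\beta$ independent of $z$. The residue at $z=q$ shows that $\beta=1$. Differentiating in $l$ at $l=m$, we get $2\pa_mc^m=0$.

In type II, take $\la=\xi'(p)+l\xi(p)$ and $\mu=\xi'(q)+m\xi(q)$. Then $m=\mu(e_1)/\mu(\sigma(q))$, $\la(\sigma(q))=1+l\ep$ and $a(\la,\mu)=-c_\la'(q)-mc_\la(q)$. Therefore
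\begin{align*}
D_\la q&=-(1+l\ep)c_\la(q)=\ep^{-1}+O(1),\\
D_\la m&=(m-l+lm\ep)c_\la'(q)-lm\,c_\la(q)=(l-m)\ep^{-2}+O(1),\\
\la(\nabla c_\mu)(p)&=c_\mu'(p)+lc_\mu(p)=-\ep^{-2}+l\ep^{-1}+O(1).
\end{align*}
The coefficient of $\ep^{-1}$ in (\ref{Dc}) is
$$\pa_qc^m=\pa_qc^l-lc^l+\beta c^m .$$
The residue at $z=q$ shows that $\beta=l$. So $\pa_q(c^m-c^l)=l(c^m-c^l)$. Exchanging $l$ and $m$ gives $\pa_q(c^m-c^l)=m(c^m-c^l)$. Hence $c^m=c^l$. $\square$

\medskip
We write $c_\la(z)=c_p(z)=c(z,p)$. Let $\tau(v)$ be the section of $E^*$ defined by (\ref{tau}). The map $\tau$ is injective, since $\tau(v)=0$ implies $A(\la)v=0$ for all $\la$. We have $\tau(v(\la))=c_p\la|_E$, so $v(\la)$ is linear in $\la\in R_p$. Equation (\ref{Dc}) becomes
\begin{equation}\label{dc}
\pa_{v(\la)}c_q=c_p(q)\la(\sigma(q))\,\pa_qc_q+c_p\big[\la(\nabla c_q)-\la(\nabla c_q)(p)\big]+b\,c_q .
\end{equation}
The left hand side is regular at $z=q$. This determines $b$ in terms of the other quantities on the right. In particular (\ref{dc}) is linear in $\la$ and holds for all $\la\in R_p$.

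\medskip
{\bf Lemma 5.} For given $Z_1,Z_2$ and $\nabla$, the system is determined up to equivalence by the functions $f_1(z)$, $f_2(z)$ and $c(z,p)$ at one point $u_0$.

{\bf Proof.} Fix $n$ pairs $(p_k,l_k)$, in the coordinates of Lemma 4, such that the corresponding sections $c_{p_k}\la^k|_E$ are independent at $u_0$. The vector fields $v_k=v(\la^k)$ form a frame near $u_0$. Equations (\ref{df}) and (\ref{dc}) express the derivatives of $f_i$ and $c$ along $v_k$ by universal formulas. These formulas involve only $f_i$, $c$, their derivatives in the spectral variables, and their values at $p_k$. By induction, all iterated derivatives of $f_i$ along the $v_k$ at $u_0$ are determined. This determines the Taylor series of $f_i$ in the coordinates $s_k$ given by $u=\exp(s_1v_1)\cdots\exp(s_nv_n)u_0$. $\square$

\medskip
The proofs of Lemmas 3--5 use only (\ref{two}), (\ref{lax}) and (\ref{df}). So they apply to the systems (\ref{main}) as well. For those systems $c_p$ is the Cauchy kernel of $L_u$.

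Fix a generic point $u_0$. It remains to show that $f_i$ and $c$ at $u_0$ come from data of type I or II. First we check that they are algebraic. In type II, $z$ and $f_i$ are rational functions on $K_0$. In type I, formulas (\ref{D}) and (\ref{a}) show that $c_pZ_3$ modulo $E$ is rational on $K_0$. Hence so is $F=\langle Z_1,Z_2,Z_3\rangle$. We choose $z$ and the frame $Z_i$ as rational functions of the point $F\in Gr(3,V)$. In both types, (\ref{D}) and (\ref{a}) now show that $c(z,p)$ extends to a rational function on $K_0\times K_0$. In type II one takes $\mu=\xi(q)$ in the linear form $a(\la,\mu)$ on $R_q$.

\medskip
{\bf Lemma 6.} There is an acyclic sheaf $L$ of rational functions on $K_0$ whose Cauchy kernel at a generic point $p$ is $c_p$.

{\bf Proof.} Take a generic line $\langle\nu^1,\nu^2\rangle$. It meets $Y$ in points $\la^k\in R_{p_k}$, $k=1,\dots,n$. The section $\nu^1\wedge\nu^2$ of $\det E^*$ has simple zeros at the $p_k$ and no other zeros.

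By (\ref{row}) we can identify $A(\la)v$ with the rational section $\la|_E\wedge\tau(v)$ of $\det E^*$. The matrix $A(\nu^1)$ is invertible and the $v(\la^k)$ form a basis of $T$. So all these sections lie in the span of the $c_{p_k}\,\nu^1\wedge\nu^2$.

For $\nu\in W$ write $\nu|_E=\rho_1\nu^1|_E+\rho_2\nu^2|_E$. The functions $\rho$ obtained in this way are the affine coordinates on a chart of the Grassmannian. They generate the ring $\mathcal R$ of regular functions on the affine curve $K_0\setminus\{p_1,\dots,p_n\}$. The covector $\la=\nu-\rho_1(p)\nu^1-\rho_2(p)\nu^2$ lies in $R_p$. Applying the previous paragraph to $A(\nu^1)v(\la)$ and $A(\nu^2)v(\la)$, we obtain
\begin{equation}\label{fay}
(\rho-\rho(p))\,c_p\in\langle c_{p_1},\dots,c_{p_n}\rangle
\end{equation}
for each of the functions $\rho$.

Let $\Lambda$ be the span of all Taylor coefficients of $c_p$ in $p$ at the points $p_1,\dots,p_n$. Each collection of principal parts at $p_1,\dots,p_n$ is realized by exactly one element of $\Lambda$. Expanding (\ref{fay}) in Laurent series at $p=p_k$ shows that $\Lambda$ is an $\mathcal R$-module. It is generated by the $c_{p_k}$, because a generic linear combination of the $\rho$ has a simple pole at every $p_k$.

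Let $L$ be the sheaf defined by $\Lambda$ on the affine curve and equal to $\O$ near the $p_k$. Then $H^0(L)$ and $H^1(L)$ are the kernel and cokernel of the map from $\Lambda$ to principal parts. Both vanish. Finally, let $p$ be generic. At any other point of the affine curve one of the functions $\rho-\rho(p)$ is invertible. So (\ref{fay}) shows that $c_p$ is a section of $L$ there. It is also regular at the $p_k$. Thus $c_p\in H^0(L(p))$. $\square$

\medskip
Let $K$ be the partial normalization of $K_0$ whose structure sheaf is $\mathcal{E}nd(L)$. Then $L$ is an acyclic sheaf on $K$. We pull $E$ and $R$ back to $K$.

\medskip
{\bf Lemma 7.} For local sections $g$ of $L$ and $\nu$ of $R$, the function $\nu(\nabla g)$ is regular on $K$.

{\bf Proof.} Fix $x\in K$. Take generic points $q,p_1,\dots,p_N$ of our disc, with $N$ so large that $R\otimes L(\sum p_k)$ is generated by global sections. Each global section has the form $\eta=\sum c_{p_k}\la^k$ with $\la^k\in R_{p_k}$. Since $\eta|_E=0$ and $\tau$ is injective, $\sum v(\la^k)=0$. Summing (\ref{dc}) over $\la=\la^k$, we get
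$$\eta(\nabla c_q)\in\langle c_{p_1},\dots,c_{p_N},\,c_q,\,\pa_qc_q\rangle\subset L_x .$$
Hence $\nu(\nabla c_q)L_x\subset L_x$ for every germ $\nu$ of a section of $R$ at $x$. By the definition of $K$, this proves the claim for $g=c_q$.

Let $\mathfrak m$ be the maximal ideal at $x$. The operator $\nabla$ has rational coefficients, so the claim also holds for $g\in\mathfrak m^ML_x$ with $M$ large. The functions $c_q$ span $L_x/\mathfrak m^ML_x$, because $H^1(\mathfrak m^ML(\sum q_j))=0$ for sufficiently many points $q_j$. $\square$

\medskip
{\bf Proof of the Theorem.} If $Y_u$ is constant, apply Proposition 3. Otherwise the system has the form (\ref{lax}), by Proposition 5. In type I, Lemma 7 says that $g\mapsto gZ_3$ embeds $L$ in $R^*=(V\otimes\O_K)/E$, so we have data of type I. In type II, Lemma 7 is condition (ii), so $(K,L,\xi)$ are data of type II.

The system (\ref{main}) attached to these data is integrable by Proposition 2. At $u=0$ it has the same $Z_i$, $\nabla$, $f_i$ and $c$ as our system has at $u_0$. By Lemma 5 the two systems are equivalent. $\square$

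\section{Linear degeneracy}

{\bf Corollary 1.} {\it Let $d\ge4$ and $n\ge3$. An integrable system satisfying (A) and (B) fails to be linearly degenerate if and only if it is of type II. Such systems exist exactly for $d=4$, $n\ge4$.}

{\bf Proof.} Systems with constant coefficients are linearly degenerate. For the others, (\ref{D}) and (\ref{a}) give
$$\pa_{v(\la)}P(\mu)=\la(P_\mu)\,\mu(\nabla c_p)(q).$$
Let $\mu$ tend to a generic point $\la$ along a curve in $Y$ transversal to the rulings. Then $\la(P_\mu)=O((q-p)^2)$. In type I the second factor has a simple pole, so the limit is zero. In type II the second factor has a double pole. Moreover, $P_\mu$ is the osculating plane at $q$, so $\la(P_\mu)$ has a zero of order exactly 2. The limit is therefore nonzero.

In type II, for generic $q$, the section $\xi(q)\wedge\xi'(q)$ of $\det E^*$ has a zero of order exactly 4 at $q$. So $n\ge4$. Condition (B) holds because the curve is nonplanar. Example 2 gives every $n\ge4$. $\square$

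\medskip
The case $n=2$ is covered by \cite{fkk}. So the linear degeneracy conjecture is now decided for all $n$ and $d$.

\medskip
{\bf Corollary 2.} {\it Under the hypotheses of the Theorem, an integrable system that is not equivalent to one with constant coefficients possesses a pseudopotential of type I or II, and $d\le n+4$. This bound is attained for every $n$.}

{\bf Proof.} Only the bound in type I needs a proof. On the normalization of $K$, of genus $g$, let $F\subset V\otimes\O$ be the rank 3 subbundle generically equal to $\F$. We have $\chi(F/E)\ge\chi(L)=0$. So $\deg F/E\ge g-1$ and $\deg F^*\le n+1-g$. The bundle $F^*$ is generated by $W$, and $W\to H^0(F^*)$ is injective by (B). Three generic sections define a map $\O^3\to F^*$ whose cokernel has length $\deg F^*$. Hence
$$d\le\dim H^0(F^*)\le\deg F^*+3\le n+4-g .$$
In Example 1 we have $d=n+4$. $\square$

\section{Discussion}

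In four and more dimensions the spectral curve can be read off from the dispersion relation: it is the curve of rulings of $Y$. The type of the system is decided by whether $Y$ is developable. Relation (\ref{s}) confines the developable case to four dimensions.

Solutions of a system of type II that do not depend on $x^1$ satisfy a three-dimensional system. Setting $\Psi=x^1+\psi$ in (\ref{contact}) gives it a pseudopotential of the form studied in \cite{od1}. In generic linear coordinates its dispersion curve is birational to $K$. The construction conjectured in the Discussion of \cite{od1} would have $g$ more equations than unknowns in genus $g$. The systems obtained here have as many equations as unknowns in every genus.

Our proof uses the irreducibility of $P$ and, through Lemma 1, the fact that the matrices are square. Reducible dispersion relations and overdetermined systems are not covered. It would also be useful to know which real forms of the two families are hyperbolic.

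\end{document}
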